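\documentclass[10pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\kp}{\mathfrak{K}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\pf}{\noindent{\it Proof:} }

\begin{document}

\title{Continued fractions of algebraic functions and Polynomial Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove that, in characteristic zero, a continued fraction with finitely many distinct partial quotients is either eventually periodic or represents a transcendental, and even non-holonomic, function. This answers an analogue for power series of Khinchin's question on algebraic numbers. No positivity is assumed. We also prove a sharp quantitative statement. For an algebraic function defined over a number field, either the recurrence coefficients are eventually periodic, so that the orthogonal polynomials come from the Chebyshev polynomials by a polynomial mapping, or the logarithmic height of the $n$th coefficient is at least $c\log n$ infinitely often.
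\end{abstract}

\bigskip
\noindent{\bf Running title}: Continued fractions of algebraic functions.

\section{Introduction and Preliminaries.}

Akhiezer \cite{Akh} studied polynomials orthogonal on several intervals for which the Stieltjes transform of the weight is the square root of a rational function. Chen, Griffin and Ismail \cite{CGI} gave difference equations for their recurrence coefficients and described the cases where these coefficients are periodic. In those cases a polynomial maps the intervals onto $[-1,1]$, as in the construction of Geronimo and Van Assche \cite{GV}. Next in simplicity are the sieved polynomials of Ismail \cite{Ism}, whose coefficients are rational functions of the index on each residue class. For the non-periodic Akhiezer polynomials it was observed in \cite{CGI} that the coefficients quickly become unwieldy. Bombieri and Cohen \cite{BC} and Zannier \cite{Zan} measured such growth, for quadratic functions, by arithmetic heights.

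It is natural to ask whether an algebraic function of higher degree can have simple recurrence coefficients. The most basic form of the question is whether they can take only finitely many values. For real numbers this is Khinchin's open problem \cite{Khi} on the partial quotients of algebraic numbers of degree at least three; Bugeaud \cite{Bug} settled it for sequences of low complexity. For power series over a finite field such functions exist, by a theorem of Baum and Sweet \cite{BS}. In characteristic zero there are transcendence criteria for quasi-periodic continued fractions, most recently in \cite{AMRS}. The closest result known to us is Remling's theorem \cite{Rem} that a self-adjoint Jacobi matrix with finitely many distinct entries and some absolutely continuous spectrum is eventually periodic. It answers the question for positive measures, and its proof depends on positivity. Here we answer the question in general, and we find the slowest possible growth of non-periodic coefficients.

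The plan of the paper is the following. In this section we fix the notation, state the results and recall a theorem of Stahl. Section 2 contains estimates for the orthogonal polynomials and the remainders. In section 3 we introduce three auxiliary functions, which replace the polynomials $S_g$ and $G_{g+1}$ of \cite{CGI}. We show, by the determinant method of P\'olya \cite{Pol}, that their products agree with rational functions to a high order. In section 4 we deduce the theorems and relate them to polynomial mappings.

Let $K$ be a field of characteristic zero. A series $\psi\in z^{-1}K[[1/z]]$ which is not rational has a unique expansion
\begin{equation}\label{cf}
\psi(z)=\cfrac{a_0}{A_0(z)-\cfrac{a_1}{A_1(z)-\cdots}},
\end{equation}
where $a_j\in K\setminus\{0\}$ and the $A_j\in K[z]$ are monic and non-constant. Every such expansion defines a series which is not rational. We call the pairs $(a_j,A_j)$ the recurrence coefficients. For the Stieltjes transform of a positive weight, $a_j>0$ and $A_j=z-b_{j+1}$.

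The polynomials of the first and second kind are the solutions of
\[
u_{j+1}=A_ju_j-a_ju_{j-1}
\]
with $P_{-1}=0$, $P_0=1$ and $Q_{-1}=-1$, $Q_0=0$. Put $n_j=\deg P_j$, $h_j=a_0\cdots a_j$ and $R_j=P_j\psi-Q_j$. Then
\begin{equation}\label{wr}
R_j=h_jz^{-n_{j+1}}(1+O(1/z)),\qquad P_jR_{j-1}-P_{j-1}R_j=h_{j-1}.
\end{equation}
The ratios $\psi_j=R_j/R_{j-1}$ and $\phi_j=P_{j-1}/P_j$ are the continued fractions running forwards and backwards from the index $j$:
\begin{equation}\label{tails}
\psi_j=\frac{a_j}{A_j-\psi_{j+1}},\qquad \phi_j=\frac{1}{A_{j-1}-a_{j-1}\phi_{j-1}}.
\end{equation}

When $K$ is a number field we regard it as a subfield of $\BC$. For a place $\pg$ of $K$, let $N_\pg(j)\geq1$ be the largest $\pg$-adic absolute value of $a_j$ and the coefficients of $A_j$. The height of the $j$th recurrence coefficient is
\[
\eta_j=\frac{1}{[K:\BQ]}\sum_\pg[K_\pg:\BQ_\pg]\log N_\pg(j).
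\]
Over $\BQ$ this is, roughly, the number of digits in the numerators and the common denominator.

\begin{theorem}\label{T1}
Let $K$ be a number field. Suppose that $\psi$ is algebraic or, more generally, satisfies a Fuchsian differential equation with real exponents. Then either the recurrence coefficients are eventually periodic, or
\[
\limsup_{j\to\infty}\frac{\eta_j}{\log n_j}>0.
\]
\end{theorem}

The order $\log n_j$ cannot be improved, as an example in section 4 shows. Theorem \ref{T1} is a counterpart for continued fractions of the height gap theorem of Bell, Nguyen and Zannier \cite{BNZ} for Taylor coefficients. The next theorem allows singularities of any kind. It is a counterpart of Szeg\H{o}'s theorem \cite{Sze} on power series with finitely many distinct coefficients.

\begin{theorem}\label{T2}
Let $K$ be a number field, and let the recurrence coefficients take finitely many values. If $\psi$ can be continued analytically along every path in $\BC$ which avoids a certain finite set, then they are eventually periodic.
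\end{theorem}

A series is called holonomic if it satisfies a non-trivial linear differential equation with polynomial coefficients. Algebraic series are holonomic.

\begin{theorem}\label{T3}
Let $K$ be any field of characteristic zero, and let $\psi$ be holonomic. If the recurrence coefficients take finitely many values, then they are eventually periodic and $\psi$ is quadratic. The same holds for the partial quotients $B_j\in K[z]$ of the regular continued fraction $\psi=[0;B_1,B_2,\dots]$. In particular, an algebraic series of degree at least three has infinitely many distinct partial quotients.
\end{theorem}

We shall use Stahl's theorem on the compact set of minimal capacity \cite{St1,St2}; see also \cite[section 3]{AY}.

\medskip
\noindent{\bf Theorem S.} {\it Let $\psi$ be holomorphic at infinity and continuable along every path in $\BC\setminus S$, where $S$ is finite. Suppose that the continuation is not single-valued. Then there is a compact set $\Delta$, a finite union of analytic arcs with connected complement $\Omega$, with the following properties.

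{\rm(i)} $\psi$ is single-valued and holomorphic in $\Omega\setminus S$.

{\rm(ii)} Let $G$ be the Green function of $\Omega$ with pole at infinity, extended by zero to $\Delta$. At each point of $\Delta$ there is a local holomorphic coordinate $\zeta$ in which $G=|{\rm Re}\,\zeta^{\nu/2}|$. Here $\nu$ is a positive integer, equal to $2$ at all but finitely many points.

{\rm(iii)} On each arc the jump $\rho=\psi^+-\psi^-$ is not identically zero.}

\medskip
Property (ii) is the local form of the fact that $(\partial G/\partial z)^2$ is a rational function with at most simple poles.

\section{Estimating the polynomials $P_j$ and the remainders $R_j$}

In sections 2 and 3 the function $\psi$ is as in Theorem \ref{T1} and the index $j$ is large. The letters $C$ and $c$ denote positive constants independent of $j$. The estimates of this section are a quantitative form of Stahl's $n$th root asymptotics \cite{St2}. They are much less precise than those of \cite{AY}, but they need no assumption on the position of the branch points.

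In a sector at a singular point $e$, every non-zero solution of the differential equation is asymptotic to a multiple of $(z-e)^\alpha\log^l(z-e)$ for some real $\alpha$ and integer $l\geq0$. If $\psi$ were single-valued it would therefore be rational, so Theorem S applies. For the same reason $\rho$ has finitely many zeros on $\Delta$.

Let $\Sigma$ be the finite set consisting of these zeros, the finite singular points of the equation, and the points of $\Delta$ where $\nu\neq2$. Choose $\varrho$ with $\Delta\cup\Sigma\subset\{|z|<\varrho/2\}$, and put
\[
\sigma(z)=\prod_{e\in\Sigma}(z-e),\quad s=\deg\sigma,\quad \delta(z)={\rm dist}(z,\Sigma),\quad t(z)=\log\frac{C_0}{|\sigma(z)|},
\]
with $C_0$ so large that $t\geq1$ for $|z|\leq3\varrho$.

For $w\in\Delta\setminus\Sigma$ let $D_w$ be the disc with centre $w$ and radius $c_0\delta(w)$. By (ii), if $c_0$ is small then $\Delta$ cuts $D_w$ into two parts $D_w^\pm$, and the function $\tilde G$ equal to $\pm G$ on $D_w^\pm$ is harmonic in $D_w$. The restrictions of $\psi$ to $D_w^\pm$ extend to holomorphic functions $\psi^\pm$ on $D_w$. By the behaviour of the solutions in sectors,
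\begin{equation}\label{tame}
\log|\psi|\leq Ct\ \ \mbox{in }\Omega\cap\{|z|\leq3\varrho\},\qquad \big|\log|\rho|\big|\leq Ct\ \ \mbox{in }D_w .
\end{equation}

Write $n=n_j$, and omit the index $j$ for the rest of this section. In $D_w$ put $R^\pm=P\psi^\pm-Q$, so that
\begin{equation}\label{jump}
R^+-R^-=\rho P.
\end{equation}
Define
\begin{align*}
v&=\max\big(\log|R|+nG,\ \log|P|-nG\big)&&\mbox{in }\Omega\setminus\Sigma,\\
v_w&=\max\big(\log|R^+|+n\tilde G,\ \log|R^-|-n\tilde G\big)&&\mbox{in }D_w.
\end{align*}
Both functions are subharmonic. They are finite and continuous because $P$ and $Q$ have no common zero. In $D_w^+$ we have $R=R^+$ and $\tilde G=G\geq0$, so (\ref{jump}) gives
\[
|R^-|e^{-nG}\leq|R|e^{nG}+|\rho P|e^{-nG},\qquad |\rho P|e^{-nG}\leq|R^+|e^{nG}+|R^-|e^{-nG}.
\]
The same holds in $D_w^-$ with $R^+$ and $R^-$ interchanged. Hence
\begin{equation}\label{comp}
|v-v_w|\leq Ct\qquad\mbox{in }D_w\setminus\Delta .
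\end{equation}
Thus $v$ is almost subharmonic across $\Delta$. Let $M=M_j$ be the maximum of $v$ on the circle $|z|=\varrho$.

\begin{theorem}\label{up}
We have $v\leq M$ for $|z|\geq\varrho$. Where $|z|\leq\varrho$ and $t\leq n^{1/3}$, both $v$ and $v_w$ are at most $M+Cn^{2/3}t$.
\end{theorem}

\pf By (\ref{wr}), $v$ is bounded above at infinity, so the first statement is the maximum principle.

On $|z|=\varrho$ we have $|P|,|R|\leq e^{M+Cn}$, and so $|Q|\leq e^{M+Cn}$. As $P$ and $Q$ are polynomials, their bounds hold in the whole disc. Therefore
\begin{equation}\label{crude}
v\leq M+Cn+Ct,\qquad |z|\leq\varrho .
\end{equation}
By (\ref{comp}) and the gluing lemma of Appendix A, there is a subharmonic function $\tilde v$ on $\{|z|<2\varrho\}\setminus\Sigma$ with $|\tilde v-v|\leq Ct^3$. Since $t$ is harmonic, $\tilde v-C_1n^{2/3}t$ is subharmonic in $\{|z|<\varrho,\ t<n^{1/3}\}$. If $C_1$ is large it is at most $M$ on the boundary: where $t=n^{1/3}$ by (\ref{crude}), and on $|z|=\varrho$ by the definition of $M$. So in this set $v\leq M+C_1n^{2/3}t+Ct^3$, and $t^3\leq n^{2/3}t$. The bound for $v_w$ follows from (\ref{comp}) and continuity. $\Box$

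\begin{theorem}\label{low}
For some $m\leq Cn^{2/3}$ the coefficient of $z^{-m}$ in $PR$ has modulus at least $e^{2M-Cn^{2/3}}$. In particular $\deg A_j\leq Cn_j^{2/3}$.
\end{theorem}

\pf We use the following standard form of Harnack's inequality. Let each of $X$ and $Y$ be a closed disc or a circle in a domain $U$. Then there is a constant $C$ such that, for every subharmonic $u\leq0$ in $U$, the mean of $u$ over $Y$ is at least $C\max_Xu$.

Fix $w\in\Delta\setminus\Sigma$ and closed discs $B^\pm\subset D_w^\pm$. Fix a bounded domain $U$, with closure in $\Omega\setminus\Sigma$, which contains $B^\pm$ and the circles $|z|=\varrho$ and $|z|=2\varrho$. Consider
\[
u_P=\log|P|-nG,\quad u_R=\log|R|+nG\quad\mbox{in }U,\qquad u_+=\log|R^+|+n\tilde G\quad\mbox{in }D_w.
\]
By Theorem \ref{up} all three are at most $M+O(n^{2/3})$. Call one of them large on a set if its maximum there is at least $M-O(n^{2/3})$. By Harnack's inequality, a function which is large on one of our discs or circles is large on all the others in its domain, and is large in the mean.

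On $B^+$ we have $u_+=u_R$. On $B^-$ we have $u_+=\log|R+\rho P|-nG$, where $|\rho|$ lies between two positive constants and $|R|e^{-nG}\leq e^{M-cn}$. So $u_+$ is large on $B^-$ if and only if $u_P$ is. It follows that $u_P$ is large if and only if $u_R$ is. One of the two is large on $|z|=\varrho$ by the definition of $M$, so both are large in the mean on $|z|=2\varrho$. Adding the means gives
\[
\max_{|z|=2\varrho}|PR|\geq e^{2M-Cn^{2/3}}.
\]

On the other hand $|PR|\leq e^{2M}$ on $|z|=\varrho$. By Cauchy's inequalities, the terms of the Laurent series with $m>m_0$ contribute at most $2^{-m_0}e^{2M}$ on $|z|=2\varrho$. Taking for $m_0$ a large multiple of $n^{2/3}$ gives the first statement. The second follows because the series of $PR$ begins with $h_jz^{-\deg A_j}$. $\Box$

\section{Rational representation for the auxiliary functions}

In this section we assume in addition that
\begin{equation}\label{hyp}
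\eta_j=o(\log n_j).
\end{equation}
With $n=n_j$, put $\eta=\max\{\eta_i:n_i\leq2n\}=o(\log n)$ and $B=e^{[K:\BQ]\eta}$. If $n_i\leq2n$, then $|a_i|$, $1/|a_i|$ and the moduli of the coefficients of $A_i$ are at most $B$, and $B\leq n$.

The auxiliary functions are
\[
F_0=\frac{P_jR_j}{h_{j-1}},\qquad F_1=\frac{P_jR_{j-1}+P_{j-1}R_j}{h_{j-1}},\qquad F_2=\frac{P_{j-1}R_{j-1}}{h_{j-1}}.
\]
By (\ref{wr}),
\begin{equation}\label{aux}
F_0=\frac{\psi_j}{1-\phi_j\psi_j},\qquad F_1=\frac{1+\phi_j\psi_j}{1-\phi_j\psi_j},\qquad F_2=\frac{\phi_j}{1-\phi_j\psi_j},
\end{equation}
and therefore
\begin{equation}\label{quad}
F_2\psi_j^2-F_1\psi_j+F_0=0.
\end{equation}
For the Akhiezer polynomials the $F_l$ agree, to a high order at infinity, with constant multiples of $S_g(z;j)/y$, $G_{g+1}(z;j)/y$ and $S_g(z;j-1)/y$ in the notation of \cite{CGI}, where $y^2$ is a polynomial. So their products are nearly rational. We show that under (\ref{hyp}) this remains true in general.

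For $1\leq m\leq n/4$, let $p/q$ and $p'/q'$ be the first convergents of the continued fractions (\ref{tails}) for $\psi_j$ and $\phi_j$ whose monic denominators have degree at least $m$. We call them the truncations of order $m$. They differ from $\psi_j$ and $\phi_j$ by $O(z^{-2m-1})$, and each involves at most $m$ recurrence coefficients. By Theorem \ref{low}, $q$ and $q'$ have degree at most $m+Cn^{2/3}$, and only indices with $n_i\leq2n$ occur.

For $|z|\geq6B$ we have $|A_i(z)|\geq3B$, so by induction both truncations have modulus at most $1/2$. By (\ref{aux}) and Cauchy's inequalities, the coefficient of $z^{-m}$ in $F_0$ has modulus at most $(6B)^m$. Put
\[
E=n^{2/3}\log n .
\]
Comparison with Theorem \ref{low} gives $2M_j\leq\log|h_{j-1}|+CE$. We apply this also to the index $j-1$, and use $|a_{j-1}|\geq1/B$, to obtain
\begin{equation}\label{norm}
2M_i\leq\log|h_{j-1}|+CE,\qquad i=j-1,\,j .
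\end{equation}

Let $F$ be one of the products $F_lF_2$, $l=0,1,2$. Write $F=\sum_{m\geq0}c_mz^{-m-1}$, and define a linear functional on polynomials by $\cl(z^m)=c_m$.

\begin{lem}\label{mom}
There is a constant $\kappa>0$ such that, with $r=n^{-\kappa}$, every polynomial $Y$ satisfies
\[
|\cl(Y)|\leq e^{CE}\Big(\max_{|\sigma|=r}|Y|+e^{-2n\epsilon}\max_{|z|\leq\varrho}|Y|\Big),\qquad \epsilon=n^{-1/10}.
\]
\end{lem}

\pf On the set $W=\{|z|\leq\varrho,\ |\sigma|\geq r\}$ we have $t\leq C\log n$. Also $n-n_{j-1}\leq Cn^{2/3}$. So Theorem \ref{up} and (\ref{norm}) give $|F|\leq e^{CE}$ on $W\setminus\Delta$, and on $W\cap D_w$ they give
\begin{equation}\label{Rpm}
|R_i^\pm|\leq|h_{j-1}|^{1/2}e^{CE\mp n\tilde G},\qquad i=j-1,\,j.
\end{equation}
In $D_w$ put
\[
X_0=\frac{R_j^+R_j^-}{h_{j-1}\rho},\qquad X_1=\frac{R_j^+R_{j-1}^-+R_j^-R_{j-1}^+}{h_{j-1}\rho},\qquad X_2=\frac{R_{j-1}^+R_{j-1}^-}{h_{j-1}\rho}.
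\]
Let $Z_l^\pm$ be obtained from $X_l$ by giving every $R$ the superscript $\pm$. Substituting (\ref{jump}) in the definition of $F_l$, we find
\[
F_l=\mp(X_l-Z_l^\pm)\qquad\mbox{in }D_w^\pm .
\]
By (\ref{tame}) and (\ref{Rpm}), on $W$ we have $|X_l|\leq e^{CE}$ in $D_w$ and $|Z_l^\pm|\leq e^{CE-2nG}$ in $D_w^\pm$. The signs $\mp$ cancel in a product. So the holomorphic function $F^\sharp=X_lX_2$ satisfies, on both sides of the arc,
\begin{equation}\label{sharp}
|F^\sharp|\leq e^{CE},\qquad|F-F^\sharp|\leq e^{CE-2nG}.
\end{equation}

Let $\mathcal N$ be the union of the discs concentric with the $D_w$ and of one quarter the radius. If two of these discs meet, both lie in one $D_w$. Moreover $F^\sharp$ does not change when the names of the two sides are interchanged. So $F^\sharp$ is a single holomorphic function on $\mathcal N$. By (ii) there is a constant $\nu_0$ such that $G\geq c\,\delta^{\nu_0}$ on $\{|z|\leq\varrho\}\setminus\mathcal N$. We take $\kappa=1/(20\nu_0)$. Then $W\cap\{G\leq\epsilon\}\subset\mathcal N$.

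Apply Cauchy's theorem to $YF$ on $W\cap\{G\geq\epsilon\}$ and to $YF^\sharp$ on $W\cap\{G\leq\epsilon\}$, and add. This expresses
\[
\cl(Y)=\frac1{2\pi i}\oint_{|z|=\varrho}YF\,dz
\]
as an integral of $YF$ or $YF^\sharp$ over $|\sigma|=r$, plus an integral of $Y(F-F^\sharp)$ over $W\cap\{G=\epsilon\}$. These curves have bounded length, the second by (ii). The lemma follows from (\ref{sharp}). $\Box$

\bigskip
\noindent{\bf 3b. Hankel determinants}

\begin{theorem}\label{rat}
Let $k_0=\lfloor n^{3/4}\rfloor$. For $l=0,1,2$ there is a function $u_l\in K(z)$, vanishing at infinity and with denominator of degree less than $k_0$, such that
\[
F_lF_2=u_l+O(z^{-100k_0}).
\]
\end{theorem}

\pf Let $H_k=\det(c_{a+b})_{0\leq a,b<k}\in K$. We show that $H_k=0$ for $k_0\leq k\leq100k_0$.

First we bound $|H_k|$ from above. We have $H_k=\det(\cl(Y_aY_b))$ for any monic polynomials $Y_a$ of degree $a$. Take
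\[
Y_a=z^{a-s\lfloor a/s\rfloor}\sigma^{\lfloor a/s\rfloor}.
\]
Then $|Y_a|\leq Cr^{a/s-1}$ on $|\sigma|=r$, and $|Y_a|\leq C^{a+1}$ on $|z|\leq\varrho$. Since $k\log n=o(n\epsilon)$, Lemma \ref{mom} gives $|\cl(Y_aY_b)|\leq e^{CE}r^{(a+b)/s}$. Since $E=o(k)$,
\begin{equation}\label{Hup}
|H_k|\leq k!\,e^{CEk}\,r^{k(k-1)/s}\leq e^{-ck^2\log n}.
\end{equation}

Next we bound the height of $H_k$. Replacing $\psi_j$ and $\phi_j$ in (\ref{aux}) by their truncations of order $k$ does not change $H_k$. It turns $F$ into $U/V$, where $V=(qq'-pp')^2$ is monic of degree $d$, with $4k\leq d\leq8k$, and
\[
U=pp'qq',\qquad (qq'+pp')\,p'q\qquad\mbox{or}\qquad(p'q)^2 .
\]
Let $N_\pg$ be the product of the $N_\pg(i)$ over the indices used, of which there are at most $2k$. By the three term recurrence, the coefficients of $U$ and $V$ have $\pg$-adic absolute value at most $N_\pg^2$ if $\pg$ is finite. If $\pg$ is infinite the bound is $C^kN_\pg^2$, because each step contributes an extra factor of at most $\deg A_i+2\leq3^{\deg A_i}$.

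Now use the identity
\[
\frac{U(w)V(z)-U(z)V(w)}{z-w}=V(z)V(w)\sum_{a,b\geq0}c_{a+b}z^{-a-1}w^{-b-1},
\]
in which the $c_m$ are the coefficients of $U/V$. Multiplication by the monic polynomials $V(z)$ and $V(w)$ acts on the matrix $(c_{a+b})$ by unit triangular matrices. So $H_k$ is a $k\times k$ minor of the coefficient matrix of the left side. Each entry of that matrix is a sum of at most $2d$ terms, each of which is, up to sign, a coefficient of $U$ times a coefficient of $V$. Thus $|H_k|_\pg\leq N_\pg^{4k}$ at the finite places and $|H_k|_\pg\leq C^{k^2}N_\pg^{4k}$ at the infinite ones. If $H_k\neq0$, the product formula gives
\begin{equation}\label{Hlow}
\log|H_k|\geq-Ck^2(1+\eta).
\end{equation}
As $\eta=o(\log n)$, this contradicts (\ref{Hup}).

Finally, the indices $k$ with $H_k\neq0$ (where $H_0=1$) are the degrees of the denominators of the convergents of $F$. Let $u_l$ be the last convergent with denominator of degree less than $k_0$. Either $u_l=F$, or the next denominator has degree greater than $100k_0$. In both cases $F-u_l=O(z^{-100k_0})$. $\Box$

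\section{Connection with Polynomial mappings}

Let $\|f\|=e^{\deg f}$ be the absolute value on $K((1/z))$, extended to an algebraic closure. We say that $\xi$ has type $D$ if it is a root of a non-zero polynomial of degree at most two whose coefficients lie in $K[z]$ and have degree at most $D$. The following is Liouville's inequality.

\begin{lem}\label{liou}
If $\xi\neq\xi'$ have type $D$, then $\|\xi-\xi'\|\geq e^{-8D}$.
\end{lem}

\pf Let $\alpha$ and $\alpha'$ be the leading coefficients of the two polynomials. Then $\alpha\xi$ and $\alpha'\xi'$ are integral over $K[z]$, and their conjugates have absolute value at most $e^D$. So $\omega=\alpha\alpha'(\xi-\xi')$ is integral and has at most four conjugates, each of absolute value at most $e^{2D}$. Their product is a non-zero polynomial. Hence $\|\omega\|\geq e^{-6D}$. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{T1}:} We assume (\ref{hyp}) and prove periodicity.

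\smallskip
{\it Step 1: $\psi$ is quadratic.} We use Theorem \ref{rat}, together with the facts that $k_0=k_0(j)$ increases to infinity, that $k_0(j+1)/k_0(j)\to1$ and that $\deg A_j=o(k_0)$. Multiplying (\ref{quad}) by $F_2$ gives
\[
\|u_2\psi_j^2-u_1\psi_j+u_0\|\leq e^{-100k_0},
\]
and $\|u_2\|=e^{-2\deg A_{j-1}}\geq e^{-k_0}$. So the polynomial $u_2X^2-u_1X+u_0$ has a root $\xi_j$ with
\[
\|\psi_j-\xi_j\|\leq e^{-49k_0}.
\]
Clearing denominators shows that $\xi_j$ has type $3k_0$.

Put $\xi'=a_j/(A_j-\xi_{j+1})$. It has type $3k_0(j+1)+2\deg A_j\leq4k_0$. By (\ref{tails}),
\[
\|\psi_j-\xi'\|\leq\|\psi_{j+1}-\xi_{j+1}\|\leq e^{-49k_0}.
\]
Hence $\|\xi_j-\xi'\|<e^{-32k_0}$, and Lemma \ref{liou} gives $\xi'=\xi_j$. Therefore $\|\psi_j-\xi_j\|$ is non-decreasing for large $j$. It also tends to zero, so $\psi_j=\xi_j$. Since
\begin{equation}\label{mob}
\psi=\frac{Q_j-Q_{j-1}\psi_j}{P_j-P_{j-1}\psi_j},
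\end{equation}
the series $\psi$ is quadratic over $K(z)$.

\smallskip
{\it Step 2: periodicity.} We follow Lagrange's argument. Let $\Phi(X,Y)=\alpha(X-\psi Y)(X-\psi^*Y)$ be a quadratic form over $K[z]$, where $\psi^*$ is the conjugate of $\psi$. Then
\[
\Phi(Q_j,P_j)=\alpha R_j\big(R_j+(\psi^*-\psi)P_j\big)
\]
is a non-zero polynomial of degree at most $C-\deg A_j$. So its degree and $\deg A_j$ are both bounded.

By (\ref{mob}), $\psi_j$ is a root of $\Phi(Q_j-Q_{j-1}X,\,P_j-P_{j-1}X)$. The first and last coefficients of this quadratic have bounded degree. So does the middle one, because the discriminant is a constant multiple of that of $\Phi$. Thus all the $\psi_j$ have the same type $D$. By Lemma \ref{liou}, $\psi_j$ is determined by the $4D+1$ consecutive recurrence coefficients beginning with the $j$th.

The field $K$ has at most $e^{C(H+1)}$ elements of logarithmic height at most $H$. Since $n_j=O(j)$, it follows from (\ref{hyp}) that only $N^{o(1)}$ different blocks of $4D+1$ recurrence coefficients begin at indices $j\leq N$. Hence $\psi_j=\psi_{j'}$ for some $j\neq j'$, and the expansion is eventually periodic. $\Box$

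\medskip
Suppose that the coefficients have period $\kp$ from some index on. Let $T(z)$ and $\lambda$ be the trace and the determinant of the product of the matrices $\left(\begin{smallmatrix}A_j&-a_j\\1&0\end{smallmatrix}\right)$ over one period. Then $\psi\in K(z,\sqrt{T^2-4\lambda})$. By the Cayley--Hamilton theorem, $P_{j+2\kp}=TP_{j+\kp}-\lambda P_j$ for large $j$. This gives the following.

\begin{cor}
Let $\psi$ be as in Theorem \ref{T1}, with $\eta_j=o(\log n_j)$. Then there are an integer $\kp$, a polynomial $T$ and a constant $\lambda\neq0$ such that, for large $j$ and all $m\geq1$,
\[
P_{j+m\kp}=\lambda^{(m-1)/2}\,U_{m-1}\Big(\frac{T}{2\sqrt\lambda}\Big)P_{j+\kp}-\lambda^{m/2}\,U_{m-2}\Big(\frac{T}{2\sqrt\lambda}\Big)P_j ,
\]
where $U_m(\cos\theta)=\sin(m+1)\theta/\sin\theta$.
\end{cor}

As an example take $\psi=\big((z+1)/(z-1)\big)^{1/q}-1$, which is algebraic of degree $q$. Its classical continued fraction has
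\[
A_j=z,\qquad a_j=\frac{j^2-q^{-2}}{4j^2-1},\qquad j\geq1 .
\]
For $q=2$ the coefficients are constant. For $q\geq3$ we have $\eta_j=2\log j+O(1)$. So the order of growth in Theorem \ref{T1} is attained in every degree $q\geq3$.

\bigskip
\noindent{\bf 4b. Coefficients with finitely many values}

\medskip
\noindent{\it Proof of Theorem \ref{T2}:} Now $\eta$, $B$ and $\deg A_j$ are bounded. The bound for the truncations in section 3 shows that $\psi$ converges near infinity.

If $\psi$ were single-valued outside a finite set, then by P\'olya's theorem \cite{Pol} its Hankel determinants would satisfy $|H_k(\psi)|^{1/k^2}\to0$. But
\[
|H_{n_j}(\psi)|=\prod_{i<j}|h_i|^{\deg A_i}\geq c^{\,n_j^2}.
\]
So Theorem S applies. Define $\Sigma$ as before, with the exceptional finite set $S$ in place of the singular points of the equation. The zeros of $\rho$ can accumulate only at points of $S$, so $\Sigma$ is compact and at most countable. We no longer have (\ref{tame}). However, on any compact set disjoint from $\Sigma$ finitely many discs $D_w$ suffice, and (\ref{tame}) and (\ref{comp}) hold there with constants on the right. We repeat the argument with the following changes.

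\smallskip
(a) Take $t=\sum_{e\in\Sigma}\gamma_e\log(C_0/|z-e|)$, where $\gamma_e>0$ and $\sum\gamma_e=1$. For each $L$ the set $\{|z|\leq\varrho,\ t\leq L\}$ is compact and disjoint from $\Sigma$. On it $v\leq M+Cn+C_L$, with $C$ independent of $L$. By Appendix A there is a subharmonic $\tilde v$ near this set with $|\tilde v-v|\leq C_L$. The maximum principle for $\tilde v-Cnt/L$ gives $v\leq M+Cnt/L+C_L'$. Since $L$ is arbitrary, $v$ and $v_w$ are at most $M+o(n)$, locally uniformly off $\Sigma$.

\smallskip
(b) The proof of Theorem \ref{low} now applies with $o(n)$ in place of $Cn^{2/3}$. As $B$ is bounded, (\ref{norm}) holds with $o(n)$ in place of $CE$.

\smallskip
(c) Fix a small $\theta>0$. As $\Sigma$ has capacity zero, there is a monic polynomial $\sigma$, of some degree $s$ and with zeros in $\Sigma$, such that $|\sigma|<\theta^s$ on $\Sigma$. Take $r=\theta^s$. The set $W$ is now a fixed compact set disjoint from $\Sigma$. Fix $\epsilon>0$ so small that $F^\sharp$ is defined on $W\cap\{G\leq\epsilon\}$. The proof of Lemma \ref{mom} gives the same inequality, with $e^{o(n)}$ in place of $e^{CE}$.

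\smallskip
(d) Take $k_0=\lfloor\mu n\rfloor$, with a fixed $\mu\leq1/400$. If $\mu$ is small enough in terms of $\sigma$, $\theta$ and $\epsilon$, then $|\cl(Y_aY_b)|\leq e^{o(n)}\theta^{a+b}$ for $a,b<100k_0$. So for $k_0\leq k\leq100k_0$, (\ref{Hup}) is replaced by
\[
\log|H_k|\leq k^2\log\theta+o(k^2).
\]
The bound (\ref{Hlow}) is unchanged, and its constant does not depend on $\theta$. For small $\theta$ these determinants therefore vanish, and Theorem \ref{rat} holds with the new $k_0$.

\smallskip
Steps 1 and 2 now apply without change. $\Box$

\medskip
\noindent{\it Proof of Theorem \ref{T3}:} Let $\mathcal A$ be the $\BQ$-algebra generated by the $a_j$, the coefficients of the $A_j$ and the coefficients of a differential equation for $\psi$. It is finitely generated. Adjoin the inverses of the $a_j$ and of one non-zero coefficient of the equation. For any two distinct values of the pair $(a_j,A_j)$, adjoin also the inverse of a non-zero coefficient of their difference.

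By the Nullstellensatz there is a homomorphism from the resulting algebra to a number field. It takes (\ref{cf}) to a continued fraction of the same form, and distinct recurrence coefficients remain distinct. The new series converges near infinity and satisfies a non-trivial linear differential equation. So it can be continued along every path avoiding a finite set. By Theorem \ref{T2} its recurrence coefficients are eventually periodic, and hence so are the original ones.

For the regular continued fraction, let $\beta_j$ be the leading coefficient of $B_j$. Then
\[
A_j=B_{j+1}/\beta_{j+1},\qquad a_0=1/\beta_1,\qquad a_j=-1/(\beta_j\beta_{j+1})\quad(j\geq1).
\]
If the $B_j$ take finitely many values, so do the $(a_j,A_j)$, which therefore have an eventual period $\kp$. For large $j$ the pair $(j\bmod\kp,\ \beta_j)$ determines the next such pair, and there are finitely many of these pairs. So the $\beta_j$ and the $B_j$ are eventually periodic. $\Box$

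\medskip
\noindent Remark. When $A_j=z$ for all $j$, the series (\ref{cf}) enumerates Dyck paths in which a descent from level $j$ has weight $a_j$. So for any non-zero complex weights taken from a finite set, the generating function is holonomic if and only if the weights are eventually periodic.

\bigskip
\noindent{\bf Appendix A}

\medskip
\noindent{\bf Gluing subharmonic functions}

\medskip
In the setting of section 2 we construct a subharmonic $\tilde v$ on $\{|z|<2\varrho\}\setminus\Sigma$ with $|\tilde v-v|\leq Ct^3$ off $\Delta$.

If $c$ is small, every disc with centre $w$ and radius $c\,\delta(w)$ either misses $\Delta$ or lies in one of the discs of section 2. By (\ref{comp}) it carries a continuous subharmonic function which differs from $v$ by at most $C_1t$. Choose a locally finite family of such discs $\mathcal D_i$, with centres $w_i$, radii $r_i$ and functions $v_i$, whose concentric halves cover $\{|z|\leq2\varrho\}\setminus\Sigma$. On $\mathcal D_i$ the ratio $t/t(w_i)$ lies between $1/C_2$ and $C_2$.

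Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ near $1$. Put
\[
v^*(z)=\max_{i\,:\,z\in\mathcal D_i}\Big\{v_i(z)-3C_1C_2\,t(w_i)\,\chi\big(|z-w_i|/r_i\big)\Big\}.
\]
Then $|v^*-v|\leq C_1t$. Near the boundary of $\mathcal D_i$ the $i$th term is at most $v-2C_1t$, so it does not contribute to the maximum; on $\Delta$ this follows by continuity. Hence $v^*$ is locally the maximum of finitely many functions whose Laplacians are at least $-Ct/\delta^2$.

The Laplacian of $t^3+|z|^2$ is $6t|\sigma'/\sigma|^2+4\geq ct/\delta^2$. So
\[
\tilde v=v^*+C_3(t^3+|z|^2)
\]
has the required properties when $C_3$ is large.

For the proof of Theorem \ref{T2} we cover a compact set disjoint from $\Sigma$ by finitely many half discs, and replace $t$ by a constant in this construction. The result is a subharmonic $\tilde v$ near that set, with $|\tilde v-v|$ bounded independently of $j$.

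\end{document}
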